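\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\tensor}{\otimes}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Tor-rigidity over local hypersurfaces]{Tor-rigidity over local hypersurfaces without partial Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao proved that a pair of modules over an admissible local hypersurface is $\Tor$-rigid if Hochster's function $\theta$ vanishes on it. His proof rests on the positivity of partial Euler characteristics, due to Lichtenbaum and Hochster. We give a short, elementary proof that uses neither this theorem nor the change of rings long exact sequence. It includes the rigidity of $\Tor$ over all regular local rings.
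\end{abstract}

\maketitle

\section{Introduction}

In this note rings are commutative, Noetherian and local, and modules are finitely generated unless we say otherwise.

A pair of $R$-modules $(M,N)$ is \textit{rigid} if the vanishing of $\Tor_i^R(M,N)$ for one $i\geq 0$ forces that of $\Tor_j^R(M,N)$ for every $j\geq i$. Following Dao (\cite{Da}), call $R$ an \textit{admissible hypersurface} if $\hat R\cong T/(f)$, where $T$ is a power series ring over a field or a discrete valuation ring and $f$ is a nonunit. Over such a ring the modules $\Tor_j^R(M,N)$ eventually repeat with period $2$. If they have finite length for $j\gg0$, Hochster's function (\cite{Ho1}) is defined:
$$\theta^R(M,N)=l(\Tor_{2e}^R(M,N))-l(\Tor_{2e-1}^R(M,N)),\qquad e\gg0.$$
Our purpose is to give a simpler proof of the following result.

\begin{thm}[{Dao, \cite[Proposition 2.8]{Da}}]\label{main}
Let $M,N$ be modules over an admissible hypersurface $R$. If $\theta^R(M,N)$ is defined and equals $0$, then $(M,N)$ is rigid.
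\end{thm}

The subject began with Auslander's work on unramified regular local rings (\cite{Au}). Lichtenbaum (\cite[Theorem 3]{Li}) reached all regular local rings by proving Theorem \ref{main} when $T$ is unramified and the high $\Tor$ modules vanish. Huneke and Wiegand (\cite[2.4]{HW}) treated pairs with $l(M\tensor_RN)<\infty$ and $\dim M+\dim N\leq\dim R$. See \cite{CW} for a survey.

The proofs of Lichtenbaum, Huneke--Wiegand and Dao share one plan. They count lengths along the long exact sequence relating $\Tor^R$ to $\Tor^T$, and then apply a theorem on the partial Euler characteristics
$$\chi_i^T(M,N)=\sum_{j\geq i}(-1)^{j-i}\,l(\Tor_j^T(M,N)),\qquad i\geq1.$$
That theorem says that such a sum is nonnegative, and is zero only if all its terms are (\cite{Li}, completed for $i=1$ in \cite{Ho2}). It carries the main difficulty. Dao adds an induction on $\dim R$ to make the lengths finite.

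The argument below replaces this whole chain, including the theorem on $\chi_i^T$. Rigidity is obvious if $\Tor$ is periodic from the start: when one parity vanishes, $\theta=0$ makes the other vanish too. We reduce to this situation. Passing to the diagonal replaces one of the modules by $P/(z_1,\dots,z_n)$, viewed over a ring $P/(h)$, where $z_1,\dots,z_n$ is a regular sequence in $P$. We then factor out the $z_j$ until only one, say $z$, remains. Now $h=zg$, and the resolution alternates between $z$ and $g$. The only obstacle to factoring out an element is torsion in the other module. After localizing, this torsion has finite length, so it does not affect $\theta$, and Nakayama's Lemma disposes of it.

The individual devices are classical. Reduction to the diagonal is Serre's (\cite[Chapter V]{Se}), and over $T$ it also underlies \cite{Au} and \cite{Li}. Discarding a torsion submodule, and showing afterwards that it was zero, is an idea of Auslander (\cite[Lemma 3.1]{Au}). A close relative of our use of it is the proof, given in \cite[Section 3]{CW}, of Peskine and Szpiro's theorem that torsion modules of projective dimension $2$ are rigid. We also use Eisenbud's matrix factorizations (\cite{Ei}) and Kn\"orrer's passage from $f$ to $f+uv$ (\cite{Kn}). What appears to be new is to run the induction on $\theta$ itself, in the form of Proposition \ref{key}, so that $\Tor^T$ never enters.

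Section \ref{2} lists the standard facts we need and proves one lemma on $\theta$. The induction is in Section \ref{3}, and Section \ref{4} deduces Theorem \ref{main} in all characteristics. Section \ref{5} records two consequences and an example.

\section{Notation and preliminary results}\label{2}

We write $\m_A$ for the maximal ideal of $A$, and $l$ for length. Besides Nakayama's Lemma and the basic properties of regular sequences, we quote three textbook facts.

\medskip
\textbf{Standard facts.}

\begin{enumerate}
\item[(A)] If $y\in A$ is a nonzerodivisor on $A$ and on $Y$, and $yX=0$, then $\Tor_j^A(X,Y)\cong\Tor_j^{A/(y)}(X,Y/yY)$ for all $j$ (\cite[\S18, Lemma 2]{Ma}).
\item[(B)] (Prime avoidance.) If an ideal $(z)+J$ lies in none of finitely many given primes, then for some $a\in J$ the element $z+a$ lies in none of them (\cite[Theorem 124]{Ka}).
\item[(C)] (Local flatness criterion.) Let $A\to B$ be a local homomorphism and $Y$ a finitely generated $B$-module. If $Y/\m_A^tY$ is flat over $A/\m_A^t$ for all $t\geq1$, then $Y$ is flat over $A$ (\cite[Theorem 22.3]{Ma}).
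\end{enumerate}

\medskip
\textbf{The function $\theta$ for a regular sequence.}

Let $P$ be any local ring, $I\subseteq\m_P$ an ideal generated by a regular sequence $z_1,\dots,z_n$ with $n\geq1$, and $h\in I$ a nonzerodivisor. Put
\begin{equation}\label{setup}
Q=P/(h),\qquad D=P/I.
\end{equation}

The $Q$-module $D$ has an eventually periodic free resolution. We recall the reason from \cite[Section 5]{Ei}. Since $\pd_PD=n$ and $\pd_PQ=1$, an $(n-1)$st syzygy $X$ of $D$ over $Q$ has $\pd_PX\leq1$. As $hX=0$, it is the cokernel of an injective square matrix $\sigma:P^b\to P^b$, and there is a matrix $\tau$ with $\sigma\tau=\tau\sigma=h\cdot\mathrm{id}$. Modulo $h$, the maps $\sigma$ and $\tau$ taken alternately resolve $X$.

So there is a $\mathbb Z/2$-graded complex $E=(Q^b\rightleftarrows Q^b)$ such that, for every $Q$-module $L$, the two homology modules of $E\tensor_QL$ are the modules $\Tor_j^Q(D,L)$ for large even and large odd $j$. When both have finite length, we define $\theta^Q(D,L)$ as before: it is the even length minus the odd length.

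\begin{lem}\label{finite}
Let $W\subseteq L$ be a submodule of finite length. If $\theta^Q(D,L)$ is defined, then so is $\theta^Q(D,L/W)$, and the two are equal.
\end{lem}

\begin{proof}
Both terms of $E\tensor_QW$ have length $b\cdot l(W)$, so $\theta^Q(D,W)=0$. Now take lengths in the exact hexagon of homology modules given by
$$0\to E\tensor_QW\to E\tensor_QL\to E\tensor_QL/W\to0.$$
\end{proof}

\section{Quotients by a regular sequence}\label{3}

The next statement is the heart of the proof. In the application, condition (1) will be the vanishing of a single $\Tor$ module.

\begin{prop}\label{key}
Let $Q$ and $D$ be as in \eqref{setup}, and let $\varphi:L\to F$ be a map of $Q$-modules with $F$ free. Assume that:
\begin{enumerate}
\item The induced map $L/IL\to F/IF$ is injective.
\item $\theta^Q(D,L)$ is defined and nonnegative.
\end{enumerate}
Then $\Tor_j^Q(D,L)=0$ for all $j\geq1$.
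\end{prop}

\begin{proof}
We use induction on $n$. If $n=1$, write $I=(z)$ and $h=zg$. Both factors are nonzerodivisors on $P$, so $D$ has the free resolution
$$\cdots\xrightarrow{\ g\ }Q\xrightarrow{\ z\ }Q\xrightarrow{\ g\ }Q\xrightarrow{\ z\ }Q.$$
Suppose $a\in L$ and $ga=0$. Then $g\varphi(a)=0$, so $\varphi(a)\in zF$, and $a\in zL$ by (1). Thus $\Tor_j^Q(D,L)=0$ for all even $j>0$. By (2), the same holds for all odd $j$.

Now let $n\geq2$. The ideal $I$ has grade $n-1>0$ on $Q$, so it contains a nonzerodivisor on $Q$. Let $W\subseteq L$ consist of the elements killed by a power of $I$.

\smallskip
\textit{Case 1: $W=0$.} Then $I$ lies in no associated prime of $L\oplus Q$. By (B), after adding to $z_1$ an element of $(z_2,\dots,z_n)$, we may assume that $z_1$ is a nonzerodivisor on $L$ and on $Q$. Regular sequences in a local ring can be permuted, so both $z_1,\dots,z_n$ and $z_1,h$ are regular on $P$. Hence $P/(z_1)$, with the images of $z_2,\dots,z_n$ and $h$, is again as in \eqref{setup}, with the same $D$. Reducing $\varphi$ modulo $z_1$ does not change the map in (1), and by (A),
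$$\Tor_j^Q(D,L)\cong\Tor_j^{Q/(z_1)}(D,L/z_1L)\quad\text{for all }j.$$
The induction hypothesis gives the result.

\smallskip
\textit{Case 2: $W\neq0$.} We derive a contradiction. Localize at a prime of $P$ minimal in $\Supp W$. This prime contains $I$, so \eqref{setup} and (1) are preserved. So is (2): if the prime is not maximal, the high $\Tor$ modules become zero. We may therefore assume that $W$ is nonzero of finite length.

Since $I$ contains a nonzerodivisor on $F$, we have $\varphi(W)=0$. Put $L'=L/W$. The injection in (1) factors as
$$L/IL\twoheadrightarrow L'/IL'\to F/IF,$$
so the first arrow is bijective and the second is injective. Thus $L'\to F$ satisfies (1), and it satisfies (2) by Lemma \ref{finite}. No nonzero element of $L'$ is killed by a power of $I$, so Case 1 gives $\Tor_1^Q(D,L')=0$. Hence the sequence
$$0\to W/IW\to L/IL\xrightarrow{\ \cong\ }L'/IL'$$
is exact. Therefore $W=IW$, contradicting Nakayama's Lemma.
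\end{proof}

\section{Rigidity over admissible hypersurfaces}\label{4}

Let $V$ be a field or a discrete valuation ring, $T=V[[x_1,\dots,x_n]]$, and $R=T/(f)$ with $f\in\m_T$. Write $\m=\m_R$ and $k=R/\m$. For the moment assume that $f\notin\m_VT$. Then $n\geq1$, and $R$ is torsion-free over $V$. Take new variables $y_1,\dots,y_n$ and put
$$P=R[[y_1,\dots,y_n]],\qquad z_j=y_j-x_j,\qquad h=f(y).$$

These data are as in \eqref{setup}. Indeed, $P=R[[z_1,\dots,z_n]]$, so the $z_j$ form a regular sequence with quotient $R$, and $h$ maps to $f(x)=0$ in this quotient. Moreover, $h$ has nonzero image in the domain $k[[y]]$. It therefore acts injectively on each $(\m^t/\m^{t+1})[[y]]$, and hence on $P$. We have
$$Q=V[[x,y]]/(f(x),f(y)),\qquad D=R.$$
The surjection $Q\to R$ has two sections $\alpha,\beta:R\to Q$, given by $x\mapsto x$ and $x\mapsto y$. Write $\alpha^*$ and $\beta^*$ for extension of scalars along them.

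\begin{lem}\label{diagonal}
For any $R$-modules $M,N$ there is a complex $G$ of finitely generated free $Q$-modules such that:
\begin{enumerate}
\item $H_j(R\tensor_QG)\cong\Tor_j^R(M,N)$ for all $j$.
\item $H_j(G)=0$ for $j\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ and $B$ be the minimal free resolutions of $M$ and $N$ over $R$, and put $G=\alpha^*A\tensor_Q\beta^*B$. Then $R\tensor_QG=A\tensor_RB$, which gives (1).

For (2), view $Q$-modules as $R$-modules through $\alpha$ (as such, they need not be finitely generated). We claim that $\beta^*X$ is flat over $R$ whenever the $R$-module $X$ is torsion-free, hence flat, over $V$. Since $R/\m^t$ is a finitely generated $V$-module, we have $Q/\m^tQ\cong(R/\m^t)\tensor_V\bigl(V[[y]]/(f(y))\bigr)$. Consequently
$$\beta^*X/\m^t\beta^*X\cong(R/\m^t)\tensor_VX.$$
This is flat over $R/\m^t$, and the claim follows from (C).

Taking $X=R$ shows that $\alpha$ is flat. By symmetry so is $\beta$. Thus $\beta^*B$ resolves $\beta^*N$, and $H_j(G)\cong\Tor_j^R(M,\beta^*N)$. Now take for $X$ the kernel of $B_0\to N$. By the claim,
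$$0\to\beta^*X\to\beta^*B_0\to\beta^*N\to0$$
is a flat resolution of $\beta^*N$ over $R$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Completion preserves the lengths and the vanishing of the $\Tor$ modules, so let $R=T/(f)$ with $T=V[[x]]$. We may take $f\neq0$, since $T=T[[w]]/(w)$.

We may also assume that $f\notin\m_VT$. If this fails, pass to $R'=T[[u,v]]/(f+uv)$, with the module $M[[v]]$ over $R'/(u)=R[[v]]$ and the module $N[[u]]$ over $R'/(v)=R[[u]]$. As $f\neq0$, the element $u$ is a nonzerodivisor on $R'$. Applying (A) to $u$ and then to $v$ shows that the $\Tor$ modules are unchanged:
$$\Tor_j^{R'}(M[[v]],N[[u]])\cong\Tor_j^{R[[v]]}(M[[v]],N)\cong\Tor_j^R(M,N).$$

Suppose now that $\Tor_i^R(M,N)=0$. If $i=0$, then $M$ or $N$ is zero, so let $i\geq1$. Take $G$ from Lemma \ref{diagonal}, put $L=\coker(G_{i+1}\to G_i)$, and let $\varphi:L\to G_{i-1}$ be induced by the differential. Then
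$$\ker(R\tensor_Q\varphi)=H_i(R\tensor_QG)\cong\Tor_i^R(M,N)=0.$$
By Lemma \ref{diagonal}(2), the complex $\cdots\to G_{i+1}\to G_i$ is a free resolution of $L$, so
$$\Tor_j^Q(R,L)\cong\Tor_{i+j}^R(M,N)\quad\text{for all }j\geq1.$$
In particular $\theta^Q(R,L)=(-1)^i\theta^R(M,N)=0$. By Proposition \ref{key}, all these $\Tor$ modules vanish.
\end{proof}

\section{Applications and an example}\label{5}

No earlier rigidity theorem was used above. So the classical one also follows without partial Euler characteristics, even in the ramified case.

\begin{cor}[Auslander \cite{Au}, Lichtenbaum \cite{Li}]
Every pair of modules over a regular local ring is rigid.
\end{cor}

\begin{proof}
By Cohen's structure theorem, the ring is an admissible hypersurface. The high $\Tor$ modules vanish, so $\theta=0$.
\end{proof}

The proof also determines the sign of $\theta$ when rigidity fails. This is implicit in the length count of \cite{Da} as well.

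\begin{cor}\label{sign}
Let $M,N$ be modules over an admissible hypersurface $R$ such that $\theta^R(M,N)$ is defined. If $\Tor_i^R(M,N)=0$ and $\Tor_j^R(M,N)\neq0$ for some $j>i\geq0$, then $(-1)^i\theta^R(M,N)<0$.
\end{cor}

\begin{proof}
To apply Proposition \ref{key} in the proof of Theorem \ref{main}, it is enough that $(-1)^i\theta^R(M,N)\geq0$.
\end{proof}

\begin{eg}
Neither condition in Proposition \ref{key} can be dropped. Let $Q=k[[z,g]]/(zg)$ and $D=Q/(z)$. The inclusion of $L=gQ\cong D$ in $Q$ satisfies (1). However, for $j\geq1$ the module $\Tor_j^Q(D,L)$ is $k$ if $j$ is odd and $0$ if $j$ is even, so $\theta^Q(D,L)=-1$. On the other hand, $L=k$ satisfies (2), and $\Tor_j^Q(D,k)=k$ for all $j\geq0$. In this case every map from $L$ to a free module is zero, so (1) fails.
\end{eg}

\end{document}
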